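\documentclass{article}
\begin{document}

\title{Recovering a Boundary from Its Conserved Moments, or Is Boundary Motion Constructively Integrable in Any Dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-sided boundary motion governed by $L=\nabla^2-a(x)$ has infinitely many conserved quantities, the multipole moments of the moving domain. We show that they determine the boundary constructively in every dimension $D\ge2$. If the domain is star-like with respect to a ball (acute corners are allowed), its moments of degree at most $N$, known to within $e^{-N}$, give the boundary with an error $O(N^{-\gamma})$, $\gamma>0$. The construction is a sequence of linear programs whose number and size are polynomial in $N$, and it needs no initial guess. It applies to Laplacian growth, to screened growth with constant $a>0$, and to variable coefficients obeying two monotonicity conditions. No method can guarantee an error $o(1/N)$.
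\end{abstract}

{\it Motivation:}
Richardson [1] found that Hele-Shaw flow preserves the harmonic moments of the fluid domain. Mineev-Weinstein [2] extended these conservation laws to any dimension and to the field dynamics $\phi_t=L\,U+\rho$. He argued that the limiting boundary motion is integrable when the domain can be recovered from its moments, that is, when the inverse potential problem can be solved. For star-like domains he relied on Novikov's uniqueness theorem [3], and he pointed out that a constructive recovery was available only for $D=2$, $L=\nabla^2$, and even there only for some data. The purpose of this paper is to supply the missing construction.

Much has been learned since. Planar Laplacian growth belongs to an integrable hierarchy, and special variable coefficients admit explicit solutions [4]. Uniqueness holds if one of two solid bodies is convex [5], but it fails for general solid planar domains [6], so some geometric hypothesis is needed. Extensions of Novikov's theorem, and logarithmic stability for smooth star-like bodies, can be found in [7]. There are also reconstruction methods for bodies close to a given one [8], for polygons [9] and for planar quadrature domains [10], as well as Newton iterations [11] and convex regularizations [12]. To our knowledge none of them has been proved to converge, with an error bound, for every Lipschitz star-like body. A search through all shapes at resolution $\delta$ takes exponentially many trials in $1/\delta$. Our procedure converges for every such body and takes a number of steps polynomial in $1/\delta$.

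Several ingredients are borrowed. Bounding a body through all densities compatible with its field goes back to Parker [13], and repeating such bounds is called bound tightening in global optimization [14]. Differentiation along dilations is Novikov's device [3]. The obstacle problem for Hele-Shaw flow and its compatibility with dilations are classical [15], and this obstacle problem was applied to uniqueness in [5]. The new points are the rigidity of diffuse fields (the Proposition below) and the barrier and test function with which we prove it in the presence of corners.

{\it Conserved integrals:}
Let $D\ge2$. We write $B_s(x)$ for an open ball, $B_s=B_s(0)$, and $\chi_K$ for the indicator of a set $K$. Let $a,m\in C^1(\bar B_4)$ satisfy
$$a\ge0,\qquad \tilde a:=2a+x\cdot\nabla a\ge0,\qquad m>0,\qquad x\cdot\nabla m\ge0,\eqno(1)$$
and put $L=\nabla^2-a$. The motion takes place in $\bar B_1$, and we take $a$ to be constant for $|x|\ge2$. All constant coefficients $a\ge0$, $m>0$ are allowed. Laplacian growth is the case $a=0$, $m=1$.

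In the one-sided problem without surface tension, $L\,U+\rho=0$ in $\Omega(t)$ and $U=0$ on $\partial\Omega(t)$. The boundary moves with the normal component of $-m^{-1}\nabla U$. The source $\rho$ may have either sign. If $U$ is extended by zero, this is the field dynamics
$$\phi_t=L\,U+\rho,\qquad \phi=m\,\chi_{\Omega(t)},\eqno(2)$$
understood in the sense of distributions. The ``elliptic'' growth of [2], with the operator $P\,\nabla\cdot Q\nabla+R$, takes this form after $U$ is multiplied by $\sqrt Q$. Then $a=\nabla^2\sqrt Q/\sqrt Q-R/(PQ)$ and $m=1/(P\sqrt Q)$.

Let $Y_n$ be a real orthonormal basis of spherical harmonics, and let $|n|$ denote the degree. Let $\psi_n$ solve $L\psi_n=0$ in $B_4$ with $\psi_n=Y_n(x/4)$ on $\partial B_4$. For $a=0$ these are the solid harmonics. Testing (2) with $\psi_n$ gives the laws of [1,2]:
$$c_n(t):=\int_{\Omega(t)}m\,\psi_n\,d^Dx=c_n(0)+\int_0^t\!\int\psi_n\,\rho\,d^Dx\,dt'.\eqno(3)$$
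So the $c_n$ are known at every time, and the task is to pass from them to $\Omega$.

{\it Star-like domains:}
Fix $0<r_0\le1/2$. Let $T(y)$ be the convex hull of $\bar B_{r_0}$ and a point $y$. Let ${\cal S}$ be the class of nonempty compact sets $K\subset\bar B_1$ such that $T(y)\subset K$ for every $y\in K$. This class is closed under finite unions. After translation and scaling, every convex body, and every body with a positive Lipschitz radial function, belongs to ${\cal S}$ for some $r_0$. Below, $c$ and $C$ denote positive constants depending only on $D,r_0,a,m$.

For $K\in{\cal S}$ and $0\le s\le1$ we have $(1-s)K+\bar B_{sr_0}\subset K$. Consequently, for $s>0$, $\lambda\ge1$ and $x\notin K$,
$$K+\bar B_s\subset(1+s/r_0)K,\qquad {\rm dist}(\lambda x,K)\ge{\rm dist}(x,K)+(\lambda-1)r_0.\eqno(4)$$
The radial function of $K$ is Lipschitz, with a constant depending only on $r_0$. Also $|K\cap B_s(y)|\ge cs^D$ for $y\in K$ and $s\le1$. Let $X=h{\bf Z}^D$ be a lattice of nodes. Comparing $K$ with the union of the lattice cubes centered in it, we get for any $C^1$ function $F$
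$$\Big|\int_KF-h^D\sum_{X\cap K}F\Big|\le Ch\sup_{K+B_{\sqrt Dh}}(|F|+|\nabla F|).\eqno(5)$$

{\it Integrability in any dimension:}
Suppose that numbers $\tilde c_n$, $|n|\le N$, are given, and put $h=N^{-3}$. Let $Z\subset X\cap\bar B_1$. Consider a field $\varphi:X\to[0,1]$ vanishing off $Z$, and charges $q:X\to{\bf R}$ vanishing at all nodes farther than $1/N$ from $Z$. We call $(\varphi,q)$ {\it admissible for $Z$} if
$$\varphi(x')\ge\varphi(x)\qquad{\rm for}\ x\in Z,\ x'\in X\cap T(x),\eqno(6a)$$
$$\sum_X|q|\le1/N,\eqno(6b)$$
$$\Big|\sum_X(h^Dm\,\varphi+q)\,\psi_n-\tilde c_n\Big|\le2e^{-N}\qquad{\rm for}\ |n|\le N.\eqno(6c)$$
The procedure is as follows. Start with $Z=X\cap\bar B_1$. As long as there is a node $x\in Z$ such that no admissible pair has $\varphi(x)=1$, remove it from $Z$. The order of the removals is arbitrary. When no node can be removed, put
$$K_N=\bigcup_{x\in Z}T(x).$$

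{\bf Theorem.} {\it There are $\gamma>0$, $C$ and $N_0$, depending only on $D,r_0,a,m$, with the following property. Let $\Omega\in{\cal S}$ have moments $c_n$, let $N\ge N_0$, and let $|\tilde c_n-c_n|\le e^{-N}$ for $|n|\le N$. Then}
$$(1-CN^{-3})\,\Omega\ \subset\ K_N\ \subset\ (1+CN^{-\gamma})\,\Omega.\eqno(7)$$

Together with (3), this gives $\partial\Omega(t)$ at any time at which $\Omega(t)\in{\cal S}$, without following the motion through earlier times. The constants do not depend on $t$, on $\rho$, or on singularities that the boundary may have had before. In particular the ill-posed case of suction is covered.

There are at most $CN^{3D}$ nodes in $\bar B_1$, so at most $CN^{6D}$ tests are made. Each test is a linear program with at most $CN^{3D}$ unknowns and $CN^{6D}$ inequalities. Its coefficients are needed only to $O(N)$ binary digits, since the proof is unaffected by errors $O(e^{-2N})$ in (6c). For Laplacian growth, with $r_0$ rational, the whole computation therefore takes a time polynomial in $N$ [16].

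{\it Physical interpretation of the procedure:}
The sharp interface has been replaced by a diffuse one, a phase field decreasing outwards from 1 to 0. This makes the constraints linear. As observed in [2], a diffuse field is far from being determined by its moments. We therefore ask only where such a field can reach the pure phase $\varphi=1$. Each removal confines all the fields to a smaller region, which makes further removals possible. The content of the Theorem is that this process cannot stop far from $\Omega$. The charges $q$ only absorb the error of the lattice sums. We now give the proof, always assuming $N$ large.

{\it The true domain is never removed:}
Let $Z_0=X\cap\Omega$. For $y\in\Omega$ and $s=\sqrt Dh/r_0$, the ball $\bar B_{\sqrt Dh}((1-s)y)$ lies in $\Omega$ and contains a node. Thus
$$\Omega\subset Z_0+\bar B_{Ch}.\eqno(8)$$
Let $Z_1$ be the set of nodes within $1/N$ of $Z_0$. Take $\psi=\sum_{|n|\le N}b_n\psi_n$, and put $\|b\|=\sum|b_n|$ and
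$$M_0=\max_{Z_1}|\psi|,\qquad M(s)=\max_{\Omega+\bar B_s}|\psi|.$$
By the maximum principle, $|\psi|\le CN^D\|b\|$ in $B_4$. For $s\le1/(2N)$, every point of $\Omega+\bar B_s$ lies within $\sqrt Dh$ of $Z_1$. The interior gradient estimate for $L\psi=0$ then gives
$$M(s)\le M_0+{\textstyle\frac12}M(s+C_1h)$$
for a large enough constant $C_1$. We iterate this $cN^2$ times, starting at $s=1/(4N)$, and obtain
$$M(1/(4N))\le2M_0+C\,2^{-cN^2}N^D\|b\|.$$
Let $R_n=c_n-h^D\sum_{Z_0}m\psi_n$. By (5) and the gradient estimate,
$$\Big|\sum b_nR_n\Big|\le ChN\,M(1/(4N))\le N^{-1}M_0+e^{-2N}\|b\|.\eqno(9)$$
As a function of $b$, the right side is the support function of the compact convex set of vectors
$$\Big(\sum_{Z_1}q\,\psi_n+\eta_n\Big)_{|n|\le N},\qquad \sum|q|\le1/N,\quad|\eta_n|\le e^{-2N}.$$
Hence $(R_n)$ belongs to this set. With the corresponding $q$, the pair $(\chi_{Z_0},q)$ is admissible for every $Z\supset Z_0$. So no node of $Z_0$ is ever removed, and the left inclusion in (7) follows from (8) and (4).

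{\it From the far field to the near field:}
The right inclusion will follow from a statement that involves no lattice.

{\bf Proposition.} {\it There are $\gamma_*,\varepsilon_0>0$, depending only on $D,r_0,a,m$, with the following property. Let $\Omega\subset K$ belong to ${\cal S}$, and let $0<\varepsilon\le\varepsilon_0$. Suppose that for every $y\in K$ there is a Borel function $f$, nonincreasing along rays from the origin, with $\chi_{T(y)}\le f\le\chi_K$, such that the solution of
$$L\Phi=m(f-\chi_\Omega)\ \ {\rm in}\ B_4,\qquad\Phi=0\ \ {\rm on}\ \partial B_4\eqno(10)$$
satisfies
$$|\Phi|+|\nabla\Phi|\le\varepsilon\qquad{\rm on}\ \bar B_3\setminus(K+B_\varepsilon).\eqno(11)$$
Then $K\subset(1+C\varepsilon^{\gamma_*})\,\Omega$.}

Let us verify the hypothesis for $K=K_N\cup\Omega$ and $\varepsilon=N^{-\gamma_0}$, with a small $\gamma_0>0$. If $y\in\Omega$, take $f=\chi_\Omega$. Otherwise $y\in T(x_*)$ for a surviving node $x_*$, and some admissible pair has $\varphi(x_*)=1$. Put
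$$f=\max_{x\in Z}\ \varphi(x)\,\chi_{T(x)}.$$
Then $\chi_{T(y)}\le f\le\chi_K$, and the level sets $\{f\ge s\}$, $0<s\le1$, belong to ${\cal S}$. By (6a), $f=\varphi$ on $X$.

Let $\nu=\sum_{x\in X}(h^Dm\varphi+q)(x)\,\delta_x$. Split $\Phi=\Phi_1+\Phi_2$, where $L\Phi_1=\nu-m\chi_\Omega$ and $L\Phi_2=mf-\nu$, with zero boundary values. At separations of at least $\varepsilon/8$, the Green function and its gradient are bounded by $C\varepsilon^{-D}$. Using (6b), and (5) on each level set of $f$, we get
$$|\Phi_1|\le C\varepsilon^{-D},\qquad|\Phi_2|\le CN^{-1}\varepsilon^{-D}\qquad{\rm off}\ K+B_{\varepsilon/4}.\eqno(12)$$

In the shell $2\le r=|x|\le4$, where $a$ is constant, write $\Phi_1=\sum F_n(r)Y_n$. Then
$$F_n''+\frac{D-1}{r}F_n'=\Big(\frac{|n|(|n|+D-2)}{r^2}+a\Big)F_n,\qquad F_n(4)=0.$$
Green's formula gives $4^{D-1}F_n'(4)=\int\psi_n\,d\nu-c_n$, which is $O(e^{-N})$ for $|n|\le N$ by (6c). For these $n$, Gronwall's inequality in the variable $\log r$ yields
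$$|F_n(r)|\le C(4/3)^Ne^{-N},\qquad3\le r\le4.$$
For $|n|>N$ the maximum principle yields $|F_n(r)|\le(2/r)^N|F_n(2)|$, and $|\Phi_1|\le C$ on $\partial B_2$. So the $L^2$ norm of $\Phi_1$ over $3<r<4$ is at most $Ce^{-cN}$. By interior estimates, $|\Phi_1|\le Ce^{-cN}$ for $|r-7/2|\le1/4$.

We carry this smallness inwards with the three-ball inequality [17]. It states that for some $\theta_0\in(0,1)$, every solution of $LF=0$ in $B_{4s}(x)\subset B_4$ satisfies
$$\sup_{B_{2s}(x)}|F|\le C\Big(\sup_{B_s(x)}|F|\Big)^{\theta_0}\Big(\sup_{B_{4s}(x)}|F|\Big)^{1-\theta_0}.$$
Let $|x|\le7/2$ and ${\rm dist}(x,K)\ge\varepsilon/2$. By (4), the balls with centers $\lambda x$, $1\le\lambda\le7/(2|x|)$, and radii $c(\varepsilon+\lambda-1)$ lie in the region where (12) holds. A chain of at most $C\log(1/\varepsilon)$ steps through these balls leads from $r=7/2$ to $x$. Hence
$$|\Phi_1(x)|\le C\varepsilon^{-D}\exp(-cN\varepsilon^{C_2}).$$
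With $\gamma_0=1/(2C_2+D+3)$ we obtain $|\Phi(x)|\le C\varepsilon^3$, and (11) follows from the gradient estimate. Thus the Proposition implies the Theorem with $\gamma=\gamma_0\gamma_*$. It remains to prove the Proposition.

{\it An auxiliary growth process:}
We shall compare $K$ with a family of domains grown from $\Omega$. An acute corner can stay at rest under a weak source, whereas our argument needs a gap between $\Omega$ and the growing boundary. We therefore add a strong source on a thin set of rays.

Let $g\ge0$ belong to $L^{3D/2}$ and vanish off $\Omega$. Let $v$ minimize
$$\int_{B_4}\big(|\nabla v|^2+av^2+2(m\chi_{\Omega^c}-g)\,v\big)$$
over nonnegative functions in $H^1_0(B_4)$. We use the standard properties of this obstacle problem [18]. The solution belongs to $W^{2,3D/2}(B_4)\subset C^1(\bar B_4)$. It increases with $g$, and it depends continuously on $g$, uniformly in $x$. Moreover
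$$Lv\le m\chi_{\Omega^c}-g,\qquad Lv=(m\chi_{\Omega^c}-g)\,\chi_{\{v>0\}}.\eqno(13)$$

Let $\omega$ be the harmonic measure of the interior of $\Omega$ for the Laplacian, with pole at $0$, and let $G_0$ be the corresponding Green function. By Dahlberg's theorem for Lipschitz domains [19], there is $\theta=\theta(D,r_0)>0$ such that
$${\rm area}(F)\le C\,\omega(F)^\theta\qquad\hbox{for all Borel sets }F\subset\partial\Omega.\eqno(14)$$
Put
$$\tau=\varepsilon^{\gamma_1},\qquad d=\tau^{1+1/\theta}.\eqno(15)$$
The exponent $\gamma_1>0$ will be fixed at the end. It is so small that both $d$ and $\varepsilon/d$ tend to zero with $\varepsilon$, and we always assume $\varepsilon$ small.

Let $v^0$ correspond to $g=\tau|x|^{-1/2}\chi_\Omega$. Let $S$ solve $-\nabla^2S=1$ inside $\Omega$ with zero boundary values. Then $-LS\le C$ and $-Lv^0\ge\tau$ there, so $v^0\ge c\tau S$. The mean value property gives $S\ge cG_0$ off $B_{r_0/2}$. Thus $v^0>0$ inside $\Omega$, and
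$$v^0\ge c\tau G_0\qquad{\rm on}\ \Omega\setminus B_{r_0/2}.\eqno(16)$$

Call $z\in\partial\Omega$ {\it slow} if $v^0$ has a zero in $\bar B_d(z)$. Since $|Lv^0|\le C$ near $z$, Harnack's inequality then gives $v^0\le Cd^2$ on $B_d(z)$. Let $\eta$ be a cutoff supported in $B_d(z)$ and equal to 1 on $B_{d/2}(z)$. By (16),
$$\omega(B_{d/2}(z))\le\int\eta\,d\omega=\int_\Omega G_0\,\nabla^2\eta\le Cd^D/\tau.$$
Choose a maximal $d$-separated set $z_1,\dots,z_J$ of slow points. The sets $\partial\Omega\cap B_{d/2}(z_j)$ are disjoint, and each has area at least $cd^{D-1}$. Hence $J\le Cd^{1-D}$, and their union has harmonic measure at most $Cd/\tau$. Now (14) and (15) improve the count to
$$Jd^{D-1}\le C(d/\tau)^\theta=C\tau.$$
Let $\Gamma$ be the union of all rays from the origin that meet one of the balls $B_{2d}(z_j)$. Then $|\Gamma\cap B_1|\le C\tau$.

From now on $t\ge\tau$ denotes the time of the auxiliary process. Let $v_t$ correspond to
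$$g_t=(A\chi_\Gamma+t|x|^{-1/2})\,\chi_\Omega,$$
where $A$ is a large constant, and let $E_t=\{v_t>0\}$. Introduce the operator $\Lambda=2-x\cdot\nabla$. The family $E_t$ has four properties.

A) {\it $\Omega+\bar B_d\subset E_t$.} Since $v_t\ge v^0$, only the balls $\bar B_d(z)$ with slow $z$ need attention. On $\Omega\cap B_d(z)$, a set of volume at least $cd^D$, we have $g_t\ge A$. By (13), $v_t$ is at least the Green potential of $g_t-m$ for $-L$ in $B_{2d}(z)$. So $v_t\ge(cA-C)d^2$ on $\bar B_d(z)$, and we fix $A$ to make this positive.

B) {\it $|E_\tau\setminus\Omega|\le C\tau$.} By A) and (13),
$$Lv_t=m\chi_{E_t\setminus\Omega}-g_t.\eqno(17)$$
Since $v_t\ge0$ vanishes on $\partial B_4$, we have $\int Lv_t\le0$. Finally, $\int g_\tau\le C\tau$.

C) {\it $\bar B_2\subset E_{t_1}$ for a constant $t_1$.} Comparison with the Green potential of $g_t-m$ in $B_4$ gives $v_t\ge ct-C$ on $\bar B_2$.

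D) {\it $E_{t\sqrt\lambda}\subset\lambda E_t$ for $\lambda\ge1$, and $\Lambda v_t\ge0$.} Put $\hat v(x)=\lambda^{-2}v_{t\sqrt\lambda}(\lambda x)$ on $B_{4/\lambda}$. By (1), $\lambda^2a(\lambda x)\ge a(x)$, and $m\chi_{\Omega^c}$ is nondecreasing along rays. Also $g_{t\sqrt\lambda}(\lambda x)\le g_t(x)$. Therefore
$$L\hat v\ge m\chi_{\Omega^c}-g_t\ge Lv_t\qquad{\rm on}\ \{\hat v>0\},$$
and $\hat v\le v_t$ by the maximum principle. This proves the inclusion. It also gives $\lambda^{-2}v_t(\lambda x)\le v_t(x)$, and differentiation at $\lambda=1$ gives $\Lambda v_t\ge0$. In particular $E_t$ is star-like with respect to the origin.

We shall prove that
$$K+\bar B_{2\varepsilon}\subset E_\tau.\eqno(18)$$
This suffices. If a point of $K$ lies at distance $s$ from $\Omega$, then (18) and B) give $cs^D\le|K\setminus\Omega|\le C\tau$. By (4), the Proposition follows with $\gamma_*=\gamma_1/D$.

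{\it The first contact:}
Suppose that (18) fails. By C) and the continuity of $v_t$ in $t$, there is a largest $t\in[\tau,t_1]$ for which $K+\bar B_{2\varepsilon}\not\subset E_t$. Write $v=v_t$ and $E=E_t$. By D), $E$ contains $\lambda^{-1}(K+\bar B_{2\varepsilon})$ for all $\lambda>1$, and hence it contains the open set $O=K+B_{2\varepsilon}$. So there are points $p\in\partial E$ and $y\in K$ with
$$|p-y|={\rm dist}(p,K)=2\varepsilon.$$
By A), the ball $B_d(p)$ does not meet $\Omega$; in particular $|y|\ge r_0$. Let $f$ and $\Phi$ be the functions that the hypothesis provides for this $y$.

A direct calculation gives, in the sense of distributions,
$$L\Lambda u=-x\cdot\nabla(Lu)-\tilde a\,u.\eqno(19)$$
Let $Lu_0=-1$ in $B_4$, with $u_0=0$ on $\partial B_4$. By (19), $L\Lambda u_0\le0$, and by Hopf's lemma $\Lambda u_0>0$ on $\partial B_4$. Hence $u_0\ge c$ and $\Lambda u_0\ge c$ on $\bar B_3$. For a constant $k$ put
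$$u=v-\Phi+ku_0,\qquad w=\Lambda u.$$
By (10) and (17),
$$Lu=m(\chi_E-f)-g_t-k.\eqno(20)$$
By (11) and D), there is a constant $C_3$ such that $u>0$ and $w>0$ on $\bar B_3\setminus(K+B_\varepsilon)$ whenever $k\ge C_3\varepsilon$.

Choose the least $k\ge C_3\varepsilon$ for which $w\ge0$ on all of $\bar B_3$. Then $|x|^{-2}u$ is nonincreasing along rays, so $u\ge0$ on $\bar B_3$. The function $m(1-f)$ is nondecreasing along rays, and $-x\cdot\nabla g_t\ge\frac12\tau\chi_\Omega$. Since $O\subset E$, Eqs.~(19) and (20) give
$$-Lw\ge{\textstyle\frac12}\tau\chi_\Omega\qquad{\rm in}\ O.\eqno(21)$$
By the strong maximum principle, $w>0$ in $O$, and thus on all of $\bar B_3$. The minimality of $k$ now forces
$$k=C_3\varepsilon,\qquad\hbox{with $u\ge0$ and $w>0$ on $\bar B_3$}.\eqno(22)$$

We need two lower bounds. First, (21) gives $w\ge c\tau$ on $B_{r_0/2}$. The balls $B_{sr_0}((1-s)y)$, $0<s\le1$, lie in $T(y)\subset O$. Harnack's inequality for nonnegative supersolutions, applied $C\log(2/s)$ times along these balls, yields
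$$w\ge c\,\tau s^{C}\qquad{\rm on}\ B_{sr_0/2}((1-s)y).\eqno(23)$$

Second, we claim that
$$\sup_{B_s(p)}\Lambda v\ge cs\qquad{\rm for}\ C\varepsilon\le s\le d.\eqno(24)$$
By (4) and the definition of $T(y)$, every ray whose direction is within $cs$ of $y/|y|$ passes from $T(y)$ to the exterior of $K$ inside $B_{s/2}(p)$. Along it $f$ drops from 1 to 0. So the positive measure $-x\cdot\nabla f$ has mass at least $cs^{D-1}$ in $B_{s/2}(p)$. The functions $\Phi$ and $\nabla\Phi$ are bounded by a constant. Hence (10) and (19) give
$$\nabla^2\Lambda\Phi\ge-m\,x\cdot\nabla f-C\qquad{\rm in}\ B_d(p).$$
By the Poisson--Jensen formula, the mean of $\Lambda\Phi$ over $\partial B_s(p)$ is at least $\Lambda\Phi(p)+cs-Cs^2$. Now $|\Lambda\Phi(p)|\le3\varepsilon$ by (11), and $\Lambda\Phi\le\Lambda v+C\varepsilon$ by (22). This proves (24).

{\it Flatness at the contact point:}
We have no uniform smoothness of $\partial E$ at our disposal, but (24) forces it to be flat at $p$. The precise statement is this. For every $\kappa\in(0,1)$ there is $c_\kappa>0$ such that, if $d\le c_\kappa$ and $\varepsilon\le c_\kappa d$, then for some unit vector $e$ and all $|\xi|<c_\kappa d$
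$$\xi\cdot e>\kappa|\xi|\ \Rightarrow\ p+\xi\in E,\qquad\xi\cdot e<-\kappa|\xi|\ \Rightarrow\ p+\xi\notin E.\eqno(25)$$

We use Caffarelli's classification of blow-ups [20]. Let $V\ge0$ solve $\nabla^2V=\chi_{\{V>0\}}$ in $B_1$, with $0\in\partial\{V>0\}$. Then along some sequence $s\to0$ the functions $s^{-2}V(s\xi)$ converge in $C^1_{\rm loc}$, either to a quadratic form or to $\frac12(\xi\cdot e)_+^2$ with $|e|=1$.

Suppose that the statement is false for each $c_\kappa=1/j$. This gives a sequence of configurations with $d\to0$ and $\varepsilon/d\to0$. The functions $V_j(\xi)=v(p+d\xi)/(m(p)d^2)$ are nonnegative, vanish at $0$, and satisfy
$$\nabla^2V_j=\Big(\frac{m(p+d\xi)}{m(p)}+d^2a(p+d\xi)V_j\Big)\chi_{\{V_j>0\}}\qquad{\rm in}\ B_1.\eqno(26)$$
By Harnack's inequality and elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution of $\nabla^2V=\chi_{\{V>0\}}$, while $p\to p_\infty$. By D) and (24), the function $-p_\infty\cdot\nabla V$ is nonnegative, and its supremum over $B_s$ is at least $cs$ for all $s<1$. In particular $0\in\partial\{V>0\}$. Both properties pass to a blow-up. They exclude a quadratic form, because a nonnegative linear function is zero. So, fixing a small $s$ and then taking $j$ large, we can make $\tilde V(\xi)=s^{-2}V_j(s\xi)$ as close as we wish to $\frac12(\xi\cdot e)^2_+$ in $C^1(\bar B_1)$.

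The rest is the usual argument of directional monotonicity [20]. For a unit vector $e'$ with $e'\cdot e\ge\kappa$, put
$$\Psi=\kappa^{-1}e'\cdot\nabla\tilde V-\tilde V.$$
By the closeness just obtained, we may assume $\Psi\ge-1/(16D)$ on $\bar B_1$. By (26), $\nabla^2\Psi=-1+O(d/\kappa)\le-1/2$ where $\tilde V>0$, and $\Psi=0$ where $\tilde V=0$. Suppose that $\Psi(\xi_0)<0$ with $|\xi_0|<1/2$. Then $\Psi+|\xi-\xi_0|^2/(4D)$ is superharmonic in $B_1\cap\{\tilde V>0\}$, nonnegative on the boundary of this set, and negative at $\xi_0$. This is impossible.

Hence $\tilde V$ is nondecreasing in $B_{1/2}$ in all these directions $e'$. As $\tilde V(0)=0$, it vanishes where $\xi\cdot e<-\kappa|\xi|$. A zero with $\xi\cdot e>\kappa|\xi|$ would make $\tilde V$ vanish near $0$, contrary to $p\in\partial E$. Thus (25) holds for $|\xi|<sd/2$, which is a contradiction for large $j$.

{\it Why the contact is impossible:}
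Let $\kappa\le r_0/12$; its value will be chosen shortly. Put $\xi=x-p$, $\mu=\xi\cdot e/|\xi|$, and
$$H=|\xi|^{-\beta}\,\Theta(\mu),\quad\Theta=\mu+\sqrt{\mu^2+\kappa^2},\quad\beta=D-1-\alpha,\quad\alpha=\kappa^2/24.$$
On $[-1,1]$ we have $\kappa^2/3\le\Theta\le3$, $\Theta''>0$ and $\Theta-\mu\Theta'\ge\kappa^2/2$. Therefore
$$|\xi|^{\beta+2}\nabla^2H=(D-1-\alpha)(1-\alpha)\Theta-(D-1)\mu\Theta'+(1-\mu^2)\Theta''$$
$$\ge(D-1)(\Theta-\mu\Theta')-D\alpha\Theta\ \ge\ \kappa^2/4.\eqno(27)$$

The second property of $H$ concerns rays from the origin. Suppose that a ray leaves $E$ at a point $x_1\in B_{c_\kappa d}(p)$ and passes at a distance $\delta\ge2\varepsilon$ from $p$. Let it leave $T(y)$ at $x_0$. We claim that, for a suitable $\kappa=\kappa(D,r_0)$,
$$|x|^DH(x)\ge|x_1|^DH(x_1)\qquad\hbox{on the segment }[x_0,x_1].\eqno(28)$$

We first check that the ray is transversal to $\partial E$. Take $s=c_\kappa d/4$. The point $(1-s)y-sr_0e$ lies in $T(y)\subset E$, within $3s$ of $p$. So (25) gives
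$$-y\cdot e\ge r_0-3\kappa-2\varepsilon/s\ge r_0/2.$$
The inward direction $e'=-x_1/|x_1|$ differs from $-y/|y|$ by $O(d)$, and hence $e'\cdot e\ge r_0/4$.

Next we locate the segment. Write $x_1-p=\xi^\perp+s_1e'$ with $\xi^\perp\perp e'$ and $|\xi^\perp|=\delta$. Since $x_1\in\partial E$, (25) gives $|\mu(x_1)|\le\kappa$. Hence
$$|s_1|r_0/4\le\delta+\kappa(|s_1|+\delta),$$
and $|s_1|\le12\delta/r_0$. Further, the ray passes within $2\delta$ of $y\in\partial T(y)$, and the radial function of $T(y)$ is Lipschitz. So $|x_0-p|$ is also bounded by a multiple of $\delta$. Thus
$$\delta\le|\xi|\le C_4\delta\qquad{\rm on}\ [x_0,x_1],$$
where $C_4$ depends only on $r_0$.

A point of the segment has the form $x=x_1+\sigma\delta e'$ with $0\le\sigma\le2C_4$, and
$$\mu(x)-\mu(x_1)=\frac{\sigma\delta\,e'\cdot e+\mu(x_1)(|x_1-p|-|\xi|)}{|\xi|}\ge\frac{r_0\,\sigma}{8C_4}.$$
We have $(\log\Theta)'=(\mu^2+\kappa^2)^{-1/2}$ and $|\mu(x_1)|\le\kappa$. So in passing from $x_1$ to $x$, $\log\Theta$ gains at least
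$$\log\Big(1+\frac{r_0\,\sigma}{16\,C_4\,\kappa}\Big),$$
while $\log(|x|^D|\xi|^{-\beta})$ loses at most $(D+D/r_0)\sigma$. We fix $\kappa$ so small that the gain exceeds the loss at $\sigma=2C_4$. By concavity the gain is then at least the loss on all of $[0,2C_4]$. This proves (28).

We now build the test function. Put $\ell=cd$ and
$$\zeta_0=\big(H-\ell^{-\beta}|x|^{-D}\big)_+\ \ {\rm in}\ B_2,\qquad\zeta_0=0\ \ {\rm elsewhere}.$$
The constant in $\ell$ is chosen so that $\zeta_0$ is supported in $B_{c_\kappa d/2}(p)$. There is a constant $c'$ such that $\zeta_0>0$ for $|\xi|\le c'd$. Where $\zeta_0>0$, (27) gives $L\zeta_0\ge c|\xi|^{-\beta-2}-C|\xi|^{-\beta}\ge1$, since $d$ is small. Taking the positive part only adds a positive measure to the Laplacian. Hence, away from $p$,
$$L\zeta_0\ge\chi_{\{\zeta_0>0\}}.\eqno(29)$$
Let $\zeta$ be $\zeta_0$ multiplied by a standard smooth cutoff which is $0$ on $B_\varepsilon(p)$ and $1$ off $B_{2\varepsilon}(p)$. Then $\zeta$ is Lipschitz and $L\zeta$ is a finite measure. Since $w$ is continuous, mollification allows us to test (19) with $\zeta$. We estimate
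$$I=\int w\,L\zeta$$
from both sides.

For the lower bound, note that $\Lambda v(p)=0$, so $w(p)\le C\varepsilon$ by (11) and (22). In a fixed neighborhood of $p$ both $u$ and $Lu$ are bounded by a constant. Hence the H\"older norm of $w$ with exponent $1-\alpha/2$ is bounded near $p$, and $w\le C\varepsilon^{1-\alpha/2}$ on $B_{2\varepsilon}(p)$. On this ball $|L\zeta|\le C\varepsilon^{-\beta-2}$, so its contribution to $I$ is $O(\varepsilon^{\alpha/2})$. Outside it we use (29), the positivity of $w$, and (23) with $s=c'd/4$. The result is
$$I\ge c\,\tau d^{\,C}-C\varepsilon^{\alpha/2}.\eqno(30)$$

For the upper bound we use (19) and (20). The source $g_t$ vanishes on the support of $\zeta$, the constant $k$ does not contribute, and $\tilde au\zeta\ge0$. Therefore
$$I\le\int_Em(1-f)\,\nabla\cdot(x\zeta)\,d^Dx.$$
In polar coordinates, $r^{D-1}\nabla\cdot(x\zeta)=\partial_r(r^D\zeta)$. On any ray, let $x_0$ and $x_1$ again be the exit points from $T(y)$ and $E$. Along the ray, the function $F=m(1-f)$ is bounded, nondecreasing, and zero up to $x_0$. Integrating by parts, we find that the ray contributes
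$$\int_{[x_0,x_1]}\big(|x_1|^D\zeta(x_1)-|x|^D\zeta(x)\big)\,dF(x).\eqno(31)$$
If $\zeta(x_1)=0$, this is nonpositive. If $\zeta(x_1)>0$ and the ray misses $B_{2\varepsilon}(p)$, then $|x|^D\zeta=(|x|^DH-\ell^{-\beta})_+$ on the segment, and (31) is nonpositive by (28). The remaining rays fill a solid angle of at most $C\varepsilon^{D-1}$, and for each of them (31) is at most $C\varepsilon^{-\beta}$. Hence
$$I\le C\varepsilon^{\alpha}.\eqno(32)$$

Together, (30) and (32) give $\tau d^{\,C}\le C\varepsilon^{\alpha/2}$, with constants independent of $\gamma_1$. By (15), this is false for small $\varepsilon$ once $\gamma_1$ is small enough. So (18) holds, and the Proposition and the Theorem are proved.

{\it Stability and the limit of accuracy:}
Suppose that the corresponding moments of two bodies in ${\cal S}$ differ by at most a small $\delta$. Apply the Theorem to both bodies, with the same data and with $N$ the integer part of $\log(1/\delta)$. It follows that their Hausdorff distance is at most $C|\log\delta|^{-\gamma}$. Thus Novikov's uniqueness and a logarithmic stability estimate hold on ${\cal S}$ for all coefficients obeying (1), with no further smoothness of the boundary.

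The error in (7) cannot be made $o(1/N)$ by any method, even with exact data. The number $M$ of indices with $|n|\le N$ is at most $CN^{D-1}$. Choose $M+1$ bump functions $\eta_i$ on the unit sphere, with disjoint supports, height $c/N$ and small slope. The bodies with radial functions
$${\textstyle\frac34}+\sum_is_i\eta_i,\qquad\max_i|s_i|=1,$$
belong to ${\cal S}$. Their moments define a continuous map from the boundary of the cube in ${\bf R}^{M+1}$ to ${\bf R}^M$. By the Borsuk--Ulam theorem, some $s$ and $-s$ have the same image. The two corresponding bodies have equal moments up to degree $N$, but their radial functions differ by $2c/N$ at some point.

{\it Conclusions:}
The conserved quantities of [2] integrate the one-sided boundary motion constructively in every dimension, for all coefficients obeying (1), at every time at which the domain is star-like with respect to a known ball. The moments evolve by the quadrature (3). The boundary is then obtained from the moments of degree at most $N$ by polynomially many linear programs, with the error (7), and no conformal mapping is used. The result is an algorithm with a proved error bound, not a closed formula, and we have not tested it numerically. The exponent $\gamma$ given by our proof is small. The best possible exponent is at most $1$, and its value remains open. So does the case of nonzero surface tension, where (3) fails.

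\bigskip

{\bf References}.

1. S.~Richardson, {\it J.\ Fluid Mech.} {\bf 56}, 609 (1972)

2. M.~B.~Mineev-Weinstein, {\it Conservation Laws in Field Dynamics or Why Boundary Motion is Exactly Integrable?}, arXiv preprint (January 1995); see also {\it Phys.\ Rev.\ E} {\bf 47}, R2241 (1993)

3. P.~S.~Novikov, {\it Dokl.\ Akad.\ Nauk SSSR} {\bf 18}, 165 (1938)

4. M.~Mineev-Weinstein, P.~B.~Wiegmann and A.~Zabrodin, {\it Phys.\ Rev.\ Lett.} {\bf 84}, 5106 (2000); I.~Loutsenko, {\it Commun.\ Math.\ Phys.} {\bf 268}, 465 (2006)

5. S.~J.~Gardiner and T.~Sj\"odin, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 136}, 1699 (2008)

6. K.~Lazebnik and E.~Lundberg, {\it Nonuniqueness of Simply Connected Quadrature Domains}, arXiv:2612.41371

7. V.~Isakov, {\it Inverse Source Problems} (AMS, Providence, 1990)

8. V.~K.~Ivanov, {\it Izv.\ Akad.\ Nauk SSSR, Ser.\ Mat.} {\bf 20}, 793 (1956)

9. M.~Ikehata, {\it Inverse Problems} {\bf 15}, 637 (1999); G.~H.~Golub, P.~Milanfar and J.~Varah, {\it SIAM J.\ Sci.\ Comput.} {\bf 21}, 1222 (1999)

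10. A.~Gerber-Roth, A.~Munnier and K.~Ramdani, {\it SMAI J.\ Comput.\ Math.} {\bf 9}, 197 (2023); see also A.~Munnier, arXiv:2309.14956

11. F.~Hettlich and W.~Rundell, {\it Inverse Problems} {\bf 12}, 251 (1996)

12. O.~L.~Elvetun and B.~F.~Nielsen, arXiv:2206.06069 and arXiv:2607.03054

13. R.~L.~Parker, {\it Geophys.\ J.\ R.\ Astr.\ Soc.} {\bf 42}, 315 (1975)

14. A.~M.~Gleixner, T.~Berthold, B.~M\"uller and S.~Weltge, {\it J.\ Global Optim.} {\bf 67}, 731 (2017)

15. E.~DiBenedetto and A.~Friedman, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 282}, 183 (1984); B.~Gustafsson and M.~Sakai, {\it Nonlinear Anal.} {\bf 22}, 1221 (1994)

16. L.~G.~Khachiyan, {\it Dokl.\ Akad.\ Nauk SSSR} {\bf 244}, 1093 (1979)

17. G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella, {\it Inverse Problems} {\bf 25}, 123004 (2009)

18. D.~Kinderlehrer and G.~Stampacchia, {\it An Introduction to Variational Inequalities and Their Applications} (Academic Press, New York, 1980)

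19. B.~E.~J.~Dahlberg, {\it Arch.\ Rational Mech.\ Anal.} {\bf 65}, 275 (1977)

20. L.~A.~Caffarelli, {\it J.\ Fourier Anal.\ Appl.} {\bf 4}, 383 (1998); A.~Petrosyan, H.~Shahgholian and N.~Uraltseva, {\it Regularity of Free Boundaries in Obstacle-Type Problems} (AMS, Providence, 2012), Chapters 3 and 4

\end{document}
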